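\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{C}^{\ast}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
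\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DT}{\mathcal{DT}^{\mathbb{C}^{\ast}}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\Nss}{\mathcal{N}^{l\text{-}\mathrm{ss}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\sg}{Supp^{sg}}
\DeclareMathOperator{\lt}{lt}

\title[Window theorem via fibers]{The window theorem for categorical
Donaldson--Thomas theory via fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's theorem that a $\Theta$-stratification of a
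$(-1)$-shifted cotangent stack induces a semiorthogonal decomposition of its
Donaldson--Thomas category, with the category of the semistable locus as a
summand. A coherent complex has a finite dimensional fiber at each point of the
shifted cotangent stack, and the proof consists of comparing the highest and
lowest weights of these fibers. It uses neither the Koszul duality equivalence
nor the window theorem for GIT quotients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The window theorem of Halpern-Leistner~\cite{HL15} and
Ballard--Favero--Katzarkov~\cite{BFK} embeds the derived category of a GIT
quotient into that of the ambient quotient stack, and describes the complement
in terms of the unstable strata. Halpern-Leistner~\cite{HLder} extended it to
quasi-smooth derived stacks under a condition on the weights of obstruction
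spaces. Toda~\cite{Toda} found a version without this condition. He stratifies
the $(-1)$-shifted cotangent stack, and replaces restriction to an open substack
by a quotient defined by singular supports. These quotients are the
Donaldson--Thomas (DT) categories of~\cite{Todabook}.

The proof in~\cite{Toda} is a reduction to the window theorem for categories of
factorizations. It passes to formal fibers over a good moduli space, applies
the Koszul duality equivalence there, and follows the relevant pull-backs and
push-forwards through this equivalence. To return to the global statement, it
needs the compact generation of categories with prescribed singular support and
a local description of morphisms in Verdier quotients. The related
decompositions in the recent papers~\cite{BPT,Todalim} also rely on Koszul
duality.

The purpose of this paper is to prove Toda's theorem directly. We use none of
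the results just listed, and no window theorem of any kind.

\subsection{Semiorthogonal decompositions of DT categories}
Let $\fM$ be a quasi-smooth QCA derived stack over $\CC$, and put
\[
\cM=t_0(\fM),\qquad \cN=t_0(\Omega_{\fM}[-1]).
\]
An object $E\in\Db(\fM)$ has a singular support $\sg(E)$, which is a conical
closed subset of $\cN$~\cite{AG}. For a conical closed subset $\cZ\subset\cN$,
let $\cC_{\cZ}$ be the thick subcategory of objects with $\sg(E)\subset\cZ$.
The DT category of the complement is the Verdier quotient
\[
\DT(\cN\setminus\cZ)=\Db(\fM)/\cC_{\cZ}.
\]

Suppose that $\cM$ has a good moduli space. Let $l\in H^2(\cM,\mathbb{R})$ be
the class of a real line bundle, and let $b\in H^4(\cM,\mathbb{R})$ be positive
definite. By~\cite{HLinst,HLder}, their pull-backs to $\cN$ define a
$\Theta$-stratification
\begin{equation}\label{strata}
\cN=\cS_1\sqcup\cdots\sqcup\cS_N\sqcup\Nss .
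\end{equation}
The center $\cZ_i$ of $\cS_i$ is open in the truncated $(-1)$-shifted cotangent
stack of a quasi-smooth stack $\fZ_i$ (see Subsection~\ref{subsec:strata}). It
therefore has its own DT category, which is the direct sum of its weight parts
$\DT(\cZ_i)_{\wt=j}$. We prove the following result of
Toda~\cite[Theorem~1.1]{Toda}.

\begin{thm}[Corollary~\ref{cor:sod}]\label{thm:main}
Assume that the good moduli space morphism $\cM\to M$ has affine diagonal. For
any real numbers $m_1,\ldots,m_N$, there is a semiorthogonal decomposition
\[
\DT(\cN)=\langle \cD_{1,<m_1},\ldots,\cD_{N,<m_N},\cW^l_{m_\bullet},
\cD_{N,\ge m_N},\ldots,\cD_{1,\ge m_1}\rangle
\]
with the following properties.
\begin{enumerate}
\item There are semiorthogonal decompositions
\begin{align*}
\cD_{i,<m_i}&=\langle\ldots,\DT(\cZ_i)_{\wt=\lceil m_i\rceil-2},
\DT(\cZ_i)_{\wt=\lceil m_i\rceil-1}\rangle,\\
\cD_{i,\ge m_i}&=\langle\DT(\cZ_i)_{\wt=\lceil m_i\rceil},
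\DT(\cZ_i)_{\wt=\lceil m_i\rceil+1},\ldots\rangle .
\end{align*}
\item The quotient functor restricts to an equivalence
$\cW^l_{m_\bullet}\xrightarrow{\sim}\DT(\Nss)$.
\end{enumerate}
\end{thm}

In~\cite{Toda}, the hypothesis on $\cM\to M$ is the formal neighborhood
theorem. That hypothesis implies ours (Remark~\ref{rmk:formal}), so
Theorem~\ref{thm:main} contains the original statement.

\subsection{Idea of the proof}
Locally, $\fM$ is a quotient of the derived zero locus of a map $s\colon Y\to V$
between vector spaces, and a point of $\cN$ is a pair $\nu=(y,\xi)$ in
$Y\times V^\vee$. A coherent complex $E$ is a dg-module over the Koszul algebra
of $s$, so $\xi$ acts on it. We call
\[
E(\nu)=H(E|_y,\,d+\xi)
\]
the \emph{fiber} of $E$ at $\nu$. It is nonzero exactly when $\nu\in\sg(E)$. If
$\nu\in\cZ_i$, then it is a finite dimensional representation of $\Gm$.

Let $\Upsilon\colon\Db(\fZ_i)\to\Db(\fM)$ be the Hall induction functor. For
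$\nu\in\cZ_i$ there are explicit integers $\alpha,\beta$ for which we prove
three facts.
\begin{enumerate}
\item The functor $\Upsilon$ shifts the highest weight part of the fiber by
$\alpha$.
\item Its right adjoint shifts the highest weight part by $-\alpha$. Dually, its
left adjoint shifts the lowest weight by $\beta$.
\item If $\sg(E)\subset\cS_1\cup\cdots\cup\cS_i$ and $E(\nu)\neq0$, then the
highest and lowest weights of $E(\nu)$ differ by at least $\alpha+\beta$.
\end{enumerate}
All three hold for one reason: an extreme weight which occurs in only one graded
piece of a filtered complex cannot cancel. Facts (1) and (2) give the
semiorthogonal decomposition by counting dimensions, and (3) identifies its
middle term. No morphism space in a quotient category has to be computed.

Several ingredients are borrowed. The functor $\Upsilon$, the use of duality to
obtain its left adjoints, and the formal passage from adjoints to a
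decomposition are as in~\cite{Toda}. The operator $d+\xi$ is the differential of
the Koszul dual factorization of~\cite{Isik,Shipman,Hirano}, although we use
only the formula and not the equivalence. The detection of supports by such
complexes goes back to Avramov--Buchweitz~\cite{ABsupp}; see also~\cite{Pol}
and~\cite[Section~6]{AG}. Weight estimates along unstable strata originate
in~\cite{Tel,HL15,BFK}, and weights of a similar pull-back at graded points of
$\fM$ are used to define limit categories in~\cite{PT,Todalim}. Our
contribution is the direct proof of (1)--(3) on fibers, and the observation
that they suffice.

Besides the stratification itself, we use four general results: the \'etale
slice theorem, the description of filtered points of a quotient stack, the
standard complex which computes $\Ext$ over a Koszul algebra, and Grothendieck
duality. Each is stated where it is needed.

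\subsection{Notation and convention}
Stacks are quasi-separated and locally of finite presentation over $\CC$, apart
from the completions in Remark~\ref{rmk:formal}. QCA means quasi-compact, with
affine stabilizers and finitely presented inertia. Points are $\CC$-points, and
functors between derived categories are derived. In a semiorthogonal
decomposition there are no nonzero morphisms from right to left.

Let $\lambda$ be a cocharacter of a group acting linearly on $W$. We write
$W^{<0}$, $W^0$, $W^{>0}$ for the parts of negative, zero and positive
$\lambda$-weight, and put $W^+=W^0\oplus W^{>0}$. The sum of all
$\lambda$-weights of $W$ is $\langle\lambda,W\rangle$. Functions on $W$ form the
representation $\Sym W^\vee$.

\section{Theta stratifications of $(-1)$-shifted cotangents: review}

This section introduces the stacks which occur in Theorem~\ref{thm:main} and
describes them in \'etale charts. The statements are known
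(see~\cite{HLinst,HLder,HRS,Toda}), and we include the short arguments.

\subsection{Strata and their centers}\label{subsec:strata}
Put $\Theta=[\mathbb{A}^1/\Gm]$. The stacks of maps from $\Theta$ and from
$B\Gm$ are denoted by $\Filt(-)$ and $\Grad(-)$. A filtration $f$ has an
underlying point $\ev_1(f)=f(1)$ and an associated graded point $\ev_0(f)$, whose
underlying point is $f(0)$. A graded point $\nu$ gives a split filtration
$\sigma(\nu)$. The maps $\ev_0$ and $\sigma$ induce inverse bijections on
connected components.

The class $b$ being positive definite means that it defines a norm on the real
cocharacters of every torus of automorphisms. For a non-degenerate filtration
$f$ in $\cN$, we regard $f^*l$ and $f^*b$ as real numbers and put
$\mu(f)=-f^*l/\sqrt{f^*b}$. Write $\cS_{\le i}=\cS_1\cup\cdots\cup\cS_i$. By
definition, the stratification~\eqref{strata} has the following properties.
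\begin{itemize}
\item The stratum $\cS_i$ is open and closed in
$\Filt(\cN\setminus\cS_{\le i-1})$, and $\ev_1$ embeds it as a closed substack
of $\cN\setminus\cS_{\le i-1}$. Its center is
$\cZ_i=\sigma^{-1}(\cS_i)=\ev_0(\cS_i)$.
\item On $\cS_i$ the function $\mu$ has a constant value $\mu_i$, and
$\mu_1>\cdots>\mu_N>0$. Each $f\in\cS_i$ maximizes $\mu$ among the filtrations
of $f(1)$, and is the only maximizer up to ramified covers of $\Theta$. A
semistable point has no filtration with $\mu>0$.
\end{itemize}
We normalize the maximizers to be primitive, meaning that
$\Gm\to\Aut(f(0))$ is injective. Any other normalization that is constant on
connected components of $\Filt(\cN)$ works equally well. The closed sets
$\cS_{\le i}$ are conical, because $l$ and $b$ come from $\cM$.

A lift to $\cN$ of a family $z$ of points of $\cM$ is a section of
$z^*\mathbb{L}_{\fM}[-1]$. For a family of graded points, it is a section of the
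weight zero part. The weight zero part of $\mathbb{L}_{\fM}$ is the cotangent
complex of $\Grad(\fM)$, so
\[
\Grad(\cN)=t_0(\Omega_{\Grad(\fM)}[-1]).
\]
This is a cone over $\Grad(\cM)$, and hence has the same connected components.
Let $\overline{\cZ}_i$ be the union of the components which meet $\cZ_i$, and
let $\fZ_i\subset\Grad(\fM)$ be the corresponding union. Put
\[
\overline{\cS}_i=\ev_0^{-1}(\overline{\cZ}_i)\subset\Filt(\cN),\qquad
\fS_i=\ev_0^{-1}(\fZ_i)\subset\Filt(\fM),\qquad
\cT_i=\overline{\cZ}_i\setminus\cZ_i .
\]
The DT category of the center is $\DT(\cZ_i)=\Db(\fZ_i)/\cC_{\cT_i}$. Its weight
decomposition comes from the decomposition
$\Db(\fZ_i)=\bigoplus_j\Db(\fZ_i)_{\wt=j}$ under the canonical central $\Gm$.

\begin{lem}\label{lem:HN}
For $f\in\overline{\cS}_i$ we have $f(1)\in\cS_{\le i}$, and
\[
f(1)\notin\cS_{\le i-1}\iff f\in\cS_i\iff \ev_0(f)\in\cZ_i .
\]
In particular, a point of $\cS_i\subset\cN$ has exactly one preimage in
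$\overline{\cS}_i$.
\end{lem}
\begin{proof}
The value of $\mu$ and primitivity are locally constant, so $f$ is primitive and
$\mu(f)=\mu_i$. Thus $f(1)\in\cS_k$ for some $k$ with $\mu_k\ge\mu_i$, that is,
$k\le i$. If $k=i$, then $f$ is a primitive maximizer, so $f\in\cS_i$. If
$f\in\cS_i$, then $\ev_0(f)\in\cZ_i$. Finally, if $\ev_0(f)\in\cZ_i$, then $f(0)$
lies outside the closed set $\cS_{\le i-1}$, and hence so does $f(1)$.
\end{proof}

\subsection{Descriptions in \'etale charts}\label{subsec:chart}
Let $G$ be a reductive group, possibly disconnected, with Lie algebra $\fg$. Let
$s\colon Y\to V$ be an equivariant polynomial map between representations of
$G$. Its derived zero locus is
\[
\fU=\Spec A,\qquad A=\cO_Y\otimes\ext V^\vee,\qquad
\deg V^\vee=-1,\quad d\xi=\langle\xi,s\rangle .
\]
A \emph{chart} is an \'etale morphism $[\fU/G]\to\fM$ whose truncation is the
base change of an \'etale morphism to $M$.

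\begin{lem}\label{lem:chart}
The stack $\fM$ is covered by finitely many charts.
\end{lem}
\begin{proof}
Let $y\in\cM$ be a closed point and $G=\Aut(y)$. Since $\cM\to M$ has affine
diagonal, \cite[Theorem~4.12]{AHR} gives an \'etale neighborhood $M'\to M$ of
its image such that $\cM\times_MM'$ is the quotient of an affine scheme by $G$,
with $y$ lifting to a fixed point. Let $\fM'\to\fM$ be the corresponding
\'etale morphism. Higher quasi-coherent cohomology vanishes on
$\cM\times_MM'$, so the $G$-torsor extends along the Postnikov tower of $\fM'$.
Hence $\fM'=[\Spec R/G]$ for a quasi-smooth dg-algebra $R$.

Embed $\Spec R$ equivariantly in a representation $Y_1$, and let $I$ be the
homotopy fiber of $\cO_{Y_1}\to R$. By quasi-smoothness, the cotangent complex
of the embedding at $y$ is $V_1^\vee[1]$, where
$V_1^\vee=H^0(I)\otimes\CC_y$. By reductivity, $V_1^\vee$ lifts equivariantly to
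$I$. The lift gives a map $s_1\colon Y_1\to V_1$ and a closed immersion of
$\Spec R$ into its derived zero locus, which is \'etale at $y$. It is therefore
an isomorphism over $\{h\ne0\}$, for some invariant function $h$ with
$h(y)\neq0$. Now take $Y=Y_1\times\CC$, $V=V_1\times\CC$ and $s=(s_1,zh-1)$,
where $z$ is the new coordinate. Finitely many of these charts suffice by
quasi-compactness.
\end{proof}

\begin{rmk}\label{rmk:formal}
The formal neighborhood theorem assumed in~\cite{Toda} says in particular that
$\cM\times_M\Spec\widehat{\cO}_{M,y}$ is the quotient of an affine scheme by
$\Aut(y)$, for each closed point $y$ of $M$. So the diagonal of $\cM\to M$
becomes affine over $\widehat{\cO}_{M,y}$. By faithfully flat descent and
spreading out, it is affine over an \'etale neighborhood of $y$. Hence it is
affine.
\end{rmk}

In a chart, the stack $\cN$ becomes $[C/G]$, where
\[
X=Y\times V^\vee,\qquad w(y,\xi)=\langle\xi,s(y)\rangle,\qquad
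C=\Crit(w)\subset X .
\]
For a cocharacter $\lambda$ of $G$, let $P$ and $L$ be the associated parabolic
and Levi subgroups. Let $\fU^+=\Spec A^+$ and $\fU^0=\Spec A^0$ be the derived
zero loci of the restrictions $Y^+\to V^+$ and $Y^0\to V^0$ of $s$. Put
$C^+=C\cap X^+$ and $C^0=C\cap X^0$.

The functors $\Filt$ and $\Grad$ commute with \'etale base change on $M$. In a
chart, the diagrams $\Grad\leftarrow\Filt\to(\text{the stack})$ for $\fM$ and for
$\cN$ are the disjoint unions, over conjugacy classes of $\lambda$, of
\begin{equation}\label{localfilt}
[\fU^0/L]\leftarrow[\fU^+/P]\to[\fU/G],\qquad
[C^0/L]\leftarrow[C^+/P]\to[C/G].
\end{equation}
See~\cite[Sections~1.3, 1.4]{HLinst} and~\cite[Lemma~1.6.1]{HLder}. The left
arrows take the weight zero component, and the canonical central $\Gm$ is
$\lambda$.

Only finitely many $\lambda$ contribute to $\fZ_i$. Indeed, $\cZ_i$ is
quasi-compact, so $b$ takes finitely many values on $\fZ_i$. On the other hand,
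only finitely many subgroups $T'$ of a maximal torus of $G$ are stabilizers of
points of $Y$, and the norm which $b$ defines on the cocharacters of $T'$ is
constant on each component of the $T'$-fixed locus in $t_0(\fU)$. These finitely
many norms leave finitely many possibilities for $\lambda$.

Thus in a chart $\fZ_i$ is a finite disjoint union of open and closed substacks
of stacks $[\fU^0/L]$. In particular, it is quasi-smooth and QCA. We also see
from~\eqref{localfilt} that in the diagram
\begin{equation}\label{pq}
\fZ_i\xleftarrow{\ q=\ev_0\ }\fS_i\xrightarrow{\ p=\ev_1\ }\fM
\end{equation}
the morphism $q$ is quasi-smooth, and $p$ is projective over each chart.

\section{Fibers of coherent complexes}

This section contains the linear algebra used in the proof, together with the
description of singular supports by fibers.

\subsection{Leading terms}
Let $W$ be a representation of $\Gm$ whose weights are bounded above and whose
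weight spaces $W_j$ are finite dimensional. We write $\max W$ for its highest
weight, and define its \emph{leading term} to be the monomial
\[
\lt W=(\dim W_{\max W})\,t^{\max W}.
\]
If $W$ is finite dimensional, then $\min W$ denotes its lowest weight. For
$W=0$ we put $\lt W=0$, $\max W=-\infty$ and $\min W=\infty$. Below, $H(-)$ is
total cohomology, and we ignore cohomological degrees and parities.

\begin{lem}\label{lem:lead}
Let $K$ be a complex of $\Gm$-representations with a filtration which is finite
in each weight. Suppose that the graded pieces have cohomology
$H'\otimes W^{(k)}$ with $H'$ finite dimensional, and that
$\lt\bigoplus_kW^{(k)}=t^n$. Then $\lt H(K)=t^n\lt H'$. The analogous statement
holds for lowest weights.
\end{lem}
\begin{proof}
If $H'=0$, all the graded pieces are exact. Otherwise they are all exact in
weights above $n+\max H'$, and all but one are exact in weight $n+\max H'$.
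\end{proof}

The proof uses only long exact sequences. The lemma therefore also applies to
the value of a cohomological functor on a filtered object.

\begin{lem}\label{lem:koszul}
Let $\cF$ be a $\mathbb{Z}/2$-graded complex of vector bundles on a smooth
variety $Q$.
\begin{enumerate}
\item The complex $\cF$ is exact near $x\in Q$ if and only if $\cF|_x$ is exact.
\item Suppose that $Q$ is a representation of $\Gm$ with negative weights, that
$\cF$ is equivariant, and that $\cF|_x$ is exact for all $x\neq0$. Then
$H(\cF)$ is finite dimensional, and
\[
\lt H(\cF|_0)=t^{-\langle\lambda,Q\rangle}\lt H(\cF),\qquad
\min H(\cF|_0)=\min H(\cF),
\]
where $\lambda$ denotes the given action.
\end{enumerate}
\end{lem}
\begin{proof}
If $\cF|_x$ is exact, lift a contracting homotopy to an operator $h$ defined
near $x$. Then $dh+hd$ is a null-homotopic automorphism of $\cF$ near $x$, so
$\cF$ is exact there. In general, the Koszul resolution of $x$ shows that
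$\cF|_x$ is quasi-isomorphic near $x$ to a finitely filtered complex with graded
pieces $\cF\otimes\ext^kT_x^\vee Q$. This gives the converse in (1).

In (2), the cohomology of $\cF$ is coherent and is supported at $0$ by (1). The
highest and lowest weights of $\ext Q^\vee$ are $-\langle\lambda,Q\rangle$ and
$0$, each of multiplicity one. Apply Lemma~\ref{lem:lead} to the same
filtration at $x=0$.
\end{proof}

\subsection{Fibers and singular supports}
Let $s\colon Y\to V$ and $\fU=\Spec A$ be as in Subsection~\ref{subsec:chart}.
Each $E\in\Db(\fU)$ has a \emph{model}, by which we mean a bounded dg
$A$-module whose terms are vector bundles on $Y$. To obtain one, truncate a free
resolution, using that $Y$ is smooth. The same construction works equivariantly
for a linear algebraic group. On a model, $\xi\in V^\vee\subset A$ is an
operator of degree $-1$, and $(d+\xi)^2=\langle\xi,s\rangle$.

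\begin{defi}\label{def:fiber}
For $\nu=(y,\xi)\in X$ with $w(\nu)=0$, the \emph{fiber} of $E$ at $\nu$ is the
finite dimensional vector space $E(\nu)=H(E|_y,\,d+\xi)$.
\end{defi}

If a bounded dg-module over $\CC[\xi]/(\xi^2)$ is exact for $d$, then it is
exact for $d+\xi$, as one sees by filtering it by canonical truncations. Hence
$E\mapsto E(\nu)$ is a well-defined cohomological functor, and it can be computed
from any bounded representative with $\cO_Y$-flat terms. If $E$ is equivariant
for a cocharacter $\lambda$ which fixes $\nu$, then $\Gm$ acts on $E(\nu)$.

\begin{lem}\label{lem:supp}
We have $\sg(E)=\{\nu\in w^{-1}(0): E(\nu)\ne0\}$.
\end{lem}
\begin{proof}
By definition, $\sg(E)\subset C\subset w^{-1}(0)$ is the support of
$\Ext^*_A(E,E)$ as a module over $\cO_X=\cO_Y\otimes\Sym V$, where $V$ acts by
the Hochschild cohomology operators of degree two~\cite[Sections~4, 5]{AG}. For
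a model $E$, the Koszul resolution of the diagonal of $A$ over $\cO_Y$ computes
this module as
\[
\Ext^*_A(E,E)=H\bigl(\End_{\cO_Y}(E)\otimes\Sym V,\ [d+\xi,-]\bigr),
\]
where $\xi$ is the tautological point of $V^\vee$ (see~\cite{ABreg,Pol}). The
complex on the right is a $\mathbb{Z}/2$-graded complex of vector bundles on
$X$. Its restriction to $\nu\in w^{-1}(0)$ has cohomology $\End(E(\nu))$. Now
apply Lemma~\ref{lem:koszul}~(1).
\end{proof}

A quasi-smooth stack is Gorenstein, so $\DD=\mathcal{H}om(-,\cO)$ is an
involutive anti-equivalence of $\Db$. On $\fU$, the self-duality of the Koszul
complex gives $\DD E=\Hom_{\cO_Y}(E,\cO_Y)\otimes\det V^\vee$ up to a shift.
Therefore
\begin{equation}\label{dual}
(\DD E)(\nu)\cong E(\nu)^\vee\otimes\det V^\vee ,
\end{equation}
compatibly with weights when $\nu$ is fixed.

\section{Semiorthogonal decompositions of DT categories}

We now prove Theorem~\ref{thm:main}. Until Corollary~\ref{cor:sod}, the index
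$i$ is fixed. The diagram~\eqref{pq} defines the Hall induction functor
\[
\Upsilon=p_*q^*\colon\Db(\fZ_i)\to\Db(\fM),
\]
and $\Upsilon_j$ denotes its restriction to $\Db(\fZ_i)_{\wt=j}$.

Fibers are always taken in a chart. There a point of $\cZ_i$ consists of a
cocharacter $\lambda$ and a point $\nu\in C^0$, and we put
\begin{equation}\label{ab}
\alpha=\langle\lambda,\fg^{<0}\rangle-\langle\lambda,Y^{<0}\rangle,\qquad
\beta=\langle\lambda,V^{>0}\rangle .
\end{equation}
For $E\in\Db(\fM)$ the fiber $E(\nu)$ is formed with $(Y,V)$, and for
$F\in\Db(\fZ_i)$ the fiber $F(\nu)$ is formed with $(Y^0,V^0)$. We factor the
local form of $p$ as
\begin{equation}\label{factor}
[\fU^+/P]\xrightarrow{\iota_2}[\fU_1/P]\xrightarrow{\iota_1}[\fU/P]
\xrightarrow{\pi}[\fU/G],\qquad \fU_1=\fU\times_YY^+ .
\end{equation}

\subsection{Fibers of the induction functor}

\begin{prop}\label{prop:ind}
Let $F\in\Db(\fZ_i)_{\wt=j}$.
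\begin{enumerate}
\item We have $\sg(\Upsilon F)\subset\ev_1(\ev_0^{-1}\sg(F))$.
\item For $\nu\in\cZ_i$ we have
$\lt\,(\Upsilon F)(\nu)=\dim F(\nu)\cdot t^{j+\alpha}$.
\end{enumerate}
\end{prop}
\begin{proof}
We work in a chart. By additivity and extension by zero, we may assume that $F$
is an object on a single stack $[\fU^0/L]$, with cocharacter $\lambda$. Put
$K=\iota_{1*}\iota_{2*}q^*F$, so that $\Upsilon F=\pi_*K$.

We first compute the fiber of $K$ at $x=(y,\xi)\in C$. It vanishes if
$y\notin Y^+$. Suppose that $y\in Y^+$, and let $x^0=(y^0,\xi^0)$ be the weight
zero component of $x$. Since $q^*F=F\otimes_{A^0}A^+$ and $s(y)=0$, we have
\[
(q^*F)|_y=F|_{y^0}\otimes\ext(V^{>0})^\vee .
\]
Here $\xi^0$ acts on the first factor, $\xi^{<0}\in(V^{>0})^\vee$ acts by
multiplication on the second, and $\xi^{>0}$ acts by zero. By the Koszul
resolution of $Y^+$ in $Y$, the functor $\iota_1^*\iota_{1*}$ has a finite
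filtration whose graded pieces are, up to shifts, the tensor products with
$\ext^k(Y^{<0})^\vee$. So $K(x)$ is computed by a finite filtration whose graded
pieces have fibers
\[
F(x^0)\otimes H\bigl(\ext(V^{>0})^\vee,\ \xi^{<0}\wedge-\bigr)\otimes
\ext^k(Y^{<0})^\vee .
\]
The middle factor vanishes unless $\xi^{<0}=0$. Hence
\begin{equation}\label{suppK}
K(x)\neq0\ \Longrightarrow\ x\in C^+\text{ and }F(x^0)\neq0 .
\end{equation}
For $x=\nu\in C^0$, the middle factor has leading term $1$, and
Lemma~\ref{lem:lead} gives
\begin{equation}\label{ltK}
\lt K(\nu)=\dim F(\nu)\cdot t^{j-\langle\lambda,Y^{<0}\rangle}.
\end{equation}

Next we push forward. A $P$-equivariant model of $K$ induces a complex of vector
bundles on $G\times^PY=G/P\times Y$. For $x=(y,\xi)\in C$, restrict this complex
to $G/P\times\{y\}$ and give it the differential $d+\xi$. We obtain a
$\mathbb{Z}/2$-graded complex $\cK_x$ of vector bundles on $G/P$, whose
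restriction to $gP$ has cohomology $K(g^{-1}x)$. Computing $\pi_*K$ by a finite
\v{C}ech complex, we see that $(\pi_*K)(x)$ is the hypercohomology of $\cK_x$.

By~\eqref{localfilt}, the points $gP$ with $g^{-1}x\in C^+$ are the filtrations
of $x$ of type $\lambda$. Thus~\eqref{suppK} and Lemmas~\ref{lem:koszul}~(1)
and~\ref{lem:supp} show that the cohomology sheaves of $\cK_x$ are supported on
\begin{equation}\label{suppGP}
\ev_1^{-1}(x)\cap\ev_0^{-1}\sg(F)\subset\overline{\cS}_i .
\end{equation}
This proves (1).

Now let $x=\nu\in\cZ_i$. By Lemma~\ref{lem:HN}, the set~\eqref{suppGP} contains
no point other than $\sigma(\nu)$. If $\nu$ belongs to a different conjugacy
class of cocharacters, then both sides of (2) vanish. Otherwise $\cK_\nu$ is
exact away from the base point $eP$. Its hypercohomology is then the cohomology
of its restriction to the open cell of $G/P$, and this identification respects
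weights if we use a $\lambda$-invariant affine cover. The open cell is
equivariantly isomorphic to $\fg^{<0}$, so Lemma~\ref{lem:koszul}~(2) gives
\[
\lt K(\nu)=t^{-\langle\lambda,\fg^{<0}\rangle}\lt\,(\Upsilon F)(\nu).
\]
Together with~\eqref{ltK}, this proves (2).
\end{proof}

\subsection{Fibers of the adjoint functors}
We use Grothendieck duality in the following form~\cite{Gai,DG}. Let $p$ be a
morphism of quasi-smooth stacks which is projective \'etale locally on the
target. On bounded below quasi-coherent complexes, $p_*$ has a right adjoint
$p^!$, compatible with composition and smooth base change. We have
$p^!\cO=\det\mathbb{L}_p$ up to a shift, and
$\DD p_*\cong p_*\mathcal{H}om(-,p^!\cO)$ on $\Db$. If $p$ is quasi-smooth, then
$p^!=p^*(-)\otimes p^!\cO$.

\begin{prop}\label{prop:right}
The functor $\Upsilon_j$ has a right adjoint
$\Upsilon^R_j\colon\Db(\fM)\to\Db(\fZ_i)_{\wt=j}$. For $E\in\Db(\fM)$ we have
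$\Upsilon_j^RE=0$ for $j\gg0$, and for $\nu\in\cZ_i$ we have
\[
\lt\bigoplus_j(\Upsilon^R_jE)(\nu)=t^{-\alpha}\lt E(\nu).
\]
\end{prop}
\begin{proof}
Let $\Upsilon_j^RE$ be the weight $j$ part of $q_*p^!E$. It has the required
adjunction property, so we need only show that it is bounded and coherent and
verify the remaining assertions. These can be checked in a chart, for one
$\lambda$ at a time, on the underlying $\Gm$-equivariant $A^0$-modules. We take
a model of $E$, and omit cohomological shifts.

The morphisms $\pi$ and $\iota_1$ in~\eqref{factor} are quasi-smooth. Hence
\[
E_1:=\iota_1^!\pi^!E=E|_{Y^+}\otimes\chi,\qquad
\chi=\det(Y/Y^+)\otimes\det(\fg/\fg^+)^\vee ,
\]
and $\chi$ has weight $-\alpha$. We use three standard filtrations.
\begin{itemize}
\item The powers of the ideal of $Y^0$ in $Y^+$ filter $E_1$, with associated
graded $E|_{Y^0}\otimes\chi\otimes\Sym(Y^{>0})^\vee$.
\item Since $s(Y^+)\subset V^+$, we have
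$\cO_{\fU_1}=A^+\otimes\ext(V^{<0})^\vee$, with zero differential on the second
factor. The Koszul resolution of $\CC$ over this exterior algebra shows that
$\iota_2^!E_1$ is filtered with associated graded $E_1\otimes\Sym V^{<0}$.
\item The functor $q_*$ takes cohomology of the unipotent radical of $P$. The
Chevalley--Eilenberg complex shows that $q_*p^!E$ is filtered with associated
graded $p^!E\otimes\ext(\fg^{>0})^\vee$.
\end{itemize}
Altogether, $q_*p^!E$ has a filtration with associated graded
\begin{equation}\label{gr}
E|_{Y^0}\otimes\chi\otimes\Sym\bigl((Y^{>0})^\vee\oplus V^{<0}\bigr)\otimes
\ext(\fg^{>0})^\vee .
\end{equation}

The $A^0$-module $E|_{Y^0}$ is bounded and coherent, so it has finitely many
weights. The spaces $(Y^{>0})^\vee$, $V^{<0}$ and $(\fg^{>0})^\vee$ have
negative weights. Therefore each filtration is finite in each weight, and
$\Upsilon_j^RE$ is bounded and coherent and vanishes for $j\gg0$. The fiber of
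the $A^0$-module $E|_{Y^0}$ at $\nu$ is $E(\nu)$ by definition, and the product
of the other factors in~\eqref{gr} has leading term $t^{-\alpha}$.
Lemma~\ref{lem:lead} completes the proof.
\end{proof}

\begin{prop}\label{prop:left}
The functor $\Upsilon_j$ has a left adjoint $\Upsilon_j^L$. For $E\in\Db(\fM)$
we have $\Upsilon_j^LE=0$ for $j\ll0$, and for $\nu\in\cZ_i$ we have
\[
\min\{j:(\Upsilon^L_jE)(\nu)\neq0\}=\min E(\nu)+\beta ,
\]
where the minimum of the empty set is $\infty$.
\end{prop}
\begin{proof}
We treat the finitely many connected components of $\fZ_i$ separately. Let $c$ be
the weight of the shifted line bundle $\sigma^*p^!\cO$. In a chart, $p^!\cO$ is a
shift of the character $\chi\otimes\det(V/V^+)^\vee$ of $P$, so
\[
c=-\alpha-\langle\lambda,V^{<0}\rangle .
\]
Let $\cL$ be the weight $c$ part of $q_*p^!\cO$. A character of $P$ comes from
$L$, and the weight zero part of $q_*\cO$ is $\cO$. It follows, by checking in
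charts, that $\cL$ is a shifted line bundle and that $q^*\cL\to p^!\cO$ is an
isomorphism.

Put $\DD'=\DD(-)\otimes\cL$. This is an involutive anti-equivalence of
$\Db(\fZ_i)$ which exchanges the weights $j$ and $c-j$. Grothendieck duality
gives $\DD\Upsilon\cong\Upsilon\DD'$. Hence
\[
\Upsilon_j^L=\DD'\,\Upsilon^R_{c-j}\,\DD
\]
is left adjoint to $\Upsilon_j$, and it kills $E$ for $j\ll0$. By~\eqref{dual},
applying $\DD'$ does not affect the vanishing of a fiber. By
Proposition~\ref{prop:right} and~\eqref{dual}, the largest $k$ with
$(\Upsilon_k^R\DD E)(\nu)\ne0$ is
\[
\max\,(\DD E)(\nu)-\alpha=-\min E(\nu)-\langle\lambda,V\rangle-\alpha
=c-\beta-\min E(\nu).
\]
Substituting $j=c-k$ gives the formula.
\end{proof}

\subsection{Fibers of objects supported on the strata}

\begin{prop}\label{prop:width}
Suppose that $\sg(E)\subset\cS_{\le i}$, and let $\nu\in\cZ_i$ be a point with
$E(\nu)\neq0$. Then $\max E(\nu)-\min E(\nu)\ge\alpha+\beta$.
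\end{prop}
\begin{proof}
Let $S\subset X$ be the locally closed subscheme which corresponds to $\cS_i$ in
the chart. Since $\ev_1$ embeds $\cS_i$ in $\cN\setminus\cS_{\le i-1}$, the
scheme $S$ is isomorphic near $\nu$ to $G\times^PC^+$ near $[e,\nu]$. So the
negative weight part of $T_\nu S$ is a copy of $\fg^{<0}$ inside
$X^{<0}=Y^{<0}\oplus(V^{>0})^\vee$. Choose a $\lambda$-invariant complement $Q$
to it in $X^{<0}$. By~\eqref{ab},
\[
-\langle\lambda,Q\rangle=\alpha+\beta .
\]

Since $T_\nu S\cap Q=0$ and $\nu$ lies outside the closed set $\cS_{\le i-1}$,
the point $\nu$ is isolated in $\sg(E)\cap(\nu+Q)$. This set is
$\lambda$-invariant, and every orbit in $\nu+Q$ has $\nu$ in its closure. So the
set is $\{\nu\}$. For the same reason, the invariant function $w$ is identically
zero on $\nu+Q$.

A model of $E$ with the operator $d+\xi$ therefore defines an equivariant
$\mathbb{Z}/2$-graded complex $\cF$ on $\nu+Q\cong Q$. By Lemma~\ref{lem:supp},
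its restriction to any point other than $\nu$ is exact.
Lemma~\ref{lem:koszul}~(2) now shows that $H(\cF)\neq0$ and that
\[
\max E(\nu)-\min E(\nu)=\max H(\cF)-\min H(\cF)+\alpha+\beta\ge\alpha+\beta .
\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
We first treat a single stratum.

\begin{thm}\label{thm:sod}
The functors $\Upsilon_j$ induce fully faithful functors
\[
\DT(\cZ_i)_{\wt=j}\to\DT(\cN\setminus\cS_{\le i-1}).
\]
Let $\cD_{i,j}$ be their essential images. For each $m\in\mathbb{Z}$ there is a
semiorthogonal decomposition
\[
\DT(\cN\setminus\cS_{\le i-1})=
\langle\ldots,\cD_{i,m-2},\cD_{i,m-1},\cW_{i,m},\cD_{i,m},\cD_{i,m+1},\ldots\rangle .
\]
Here $\cW_{i,m}$ consists of the objects $E$ such that, in every chart and for
every $\nu\in\cZ_i$, the weights of $E(\nu)$ lie in $[m-\beta,m+\alpha)$. The
quotient functor restricts to an equivalence
$\cW_{i,m}\xrightarrow{\sim}\DT(\cN\setminus\cS_{\le i})$.
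\end{thm}
\begin{proof}
\emph{Step 1: passing to the quotients.}
By Lemma~\ref{lem:supp}, an object of $\Db(\fZ_i)$ lies in $\cC_{\cT_i}$ if and
only if its fibers vanish at all $\nu\in\cZ_i$. Propositions~\ref{prop:right}
and~\ref{prop:left} therefore show that $\Upsilon_j^R$ and $\Upsilon_j^L$ send
$\cC_{\cS_{\le i-1}}$ to $\cC_{\cT_i}$. By Proposition~\ref{prop:ind}~(1) and
Lemma~\ref{lem:HN}, the functor $\Upsilon$ sends $\cC_{\cT_i}$ to
$\cC_{\cS_{\le i-1}}$, and it sends every object to $\cC_{\cS_{\le i}}$. Hence
the three functors descend to the Verdier quotients, together with their units
and counits. They remain adjoint there, and we keep their names.

\emph{Step 2: full faithfulness and semiorthogonality.}
Let $F\in\Db(\fZ_i)_{\wt=j}$ and $\nu\in\cZ_i$. Propositions~\ref{prop:ind}~(2)
and~\ref{prop:right} give
\begin{equation}\label{count}
\lt\bigoplus_k(\Upsilon_k^R\Upsilon F)(\nu)=\dim F(\nu)\cdot t^j .
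\end{equation}
So for $k>j$ the object $\Upsilon_k^R\Upsilon F$ is zero in $\DT(\cZ_i)$. This
means that $\Hom(\cD_{i,k},\cD_{i,j})=0$.

Let $F'$ be the cone of the unit $F\to\Upsilon_j^R\Upsilon F$. By the triangle
identity, $\Upsilon$ takes the unit to a split monomorphism, so
\[
\Upsilon(\Upsilon_j^R\Upsilon F)\cong\Upsilon F\oplus\Upsilon F' .
\]
Take the weight $j+\alpha$ part of the fiber at $\nu$.
Proposition~\ref{prop:ind}~(2) gives
\[
\dim(\Upsilon_j^R\Upsilon F)(\nu)=\dim F(\nu)+\dim F'(\nu).
\]
The left hand side equals $\dim F(\nu)$ by~\eqref{count}, so $F'(\nu)=0$. Thus
the unit is an isomorphism in $\DT(\cZ_i)$, and the induced functor is fully
faithful.

\emph{Step 3: the decomposition.}
Let $\cD_{\ge m}$ and $\cD_{<m}$ be the triangulated subcategories generated by
the $\cD_{i,j}$ with $j\ge m$ and with $j<m$, respectively. By
Propositions~\ref{prop:right} and~\ref{prop:left}, an object $E$ lies in
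$\cW_{i,m}$ if and only if, in $\DT(\cZ_i)$, we have $\Upsilon_j^RE=0$ for
$j\ge m$ and $\Upsilon_j^LE=0$ for $j<m$. In other words,
\[
\cW_{i,m}=\cD_{\ge m}^{\perp}\cap{}^{\perp}\cD_{<m}.
\]

Given any $E$, choose $n\ge m$ with $\Upsilon_j^RE=0$ for $j>n$. By Step 2, the
cone of the counit $\Upsilon_n\Upsilon_n^RE\to E$ is killed by $\Upsilon_j^R$
for all $j\ge n$. Repeating this for $n-1,\ldots,m$, we obtain an exact triangle
\[
E_+\to E\to E',\qquad E_+\in\cD_{\ge m},\quad E'\in\cD_{\ge m}^\perp .
\]
The dual procedure, using the left adjoints and starting from a sufficiently
negative weight, gives an exact triangle
\[
E''\to E'\to E_-,\qquad E_-\in\cD_{<m},\quad E''\in{}^\perp\cD_{<m}.
\]
Both $E'$ and $E_-$ lie in $\cD_{\ge m}^\perp$, and hence so does $E''$. Thus
$E''\in\cW_{i,m}$, which proves the decomposition.

\emph{Step 4: the equivalence.}
Let $\cC$ be the kernel of the quotient functor to
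$\DT(\cN\setminus\cS_{\le i})$. It contains every $\cD_{i,j}$ by Step 1. We claim
that $\cC\cap\cW_{i,m}=0$. Let $E$ lie in this intersection, and let
$\nu\in\cZ_i$. The weights of $E(\nu)$ lie in a half-open interval of length
$\alpha+\beta$, so $E(\nu)=0$ by Proposition~\ref{prop:width}. Thus $\sg(E)$
does not contain $f(0)$ for any $f\in\cS_i$. Being closed, it does not contain
$f(1)$ either. So $\sg(E)\subset\cS_{\le i-1}$, which proves the claim.

By Step 3, it follows that $\cC=\langle\cD_{<m},\cD_{\ge m}\rangle$. Taking the
quotient of $\langle\cD_{<m},\cW_{i,m},\cD_{\ge m}\rangle$ first by
$\cD_{\ge m}$ and then by $\cD_{<m}$ leaves $\cW_{i,m}$. This is the required
equivalence.
\end{proof}

\begin{cor}\label{cor:sod}
Theorem~\ref{thm:main} holds.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:sod} with $i=1$ and $m=\lceil m_1\rceil$ to $\DT(\cN)$.
The middle summand is equivalent to $\DT(\cN\setminus\cS_{\le1})$ by the
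quotient functor, so we may decompose it in turn, with $i=2$ and
$m=\lceil m_2\rceil$. After $N$ steps we obtain the stated decomposition, and
the quotient functor identifies its middle summand with
$\DT(\cN\setminus\cS_{\le N})=\DT(\Nss)$.
\end{proof}

\begin{rmk}
The categories $\cD_{i,j}$ are the images of the same functors as
in~\cite{Toda}, so the resulting decomposition is the one constructed there. If
$V=0$, then $E(\nu)$ is the usual derived fiber and $\beta=0$. The condition
defining $\cW_{i,m}$ is then the grade restriction rule of~\cite{HL15,BFK}.
\end{rmk}

\end{document}
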